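\documentclass[12pt, a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\Cu{\operatorname{Cu}}
\def\Id{\operatorname{Id}}
\def\cf{\operatorname{cf}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\eps{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[The ideals of a multiplier algebra]{The ideals of the multiplier algebra of a $\sigma$-unital C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $\sigma$-unital C$^*$-algebra with multiplier algebra $M(A)$ and Cuntz semigroup $\Cu(A)$. It is shown that the closed ideals of $M(A)$ correspond bijectively to certain sets of infinite series in $\Cu(A)$, and a formula in terms of ranks is given for the distance to a principal ideal. No assumption of simplicity, real rank or comparison is made. In particular, the ideal lattice of $M(A\otimes\K)$ depends only on $\Cu(A)$. The passage from this lattice to the primitive ideal space turns out to involve set theory. Under the Continuum Hypothesis, every closed prime ideal of $M(A)$ is primitive whenever $A$ is separable. If the cofinality of the dominating number is less than $2^{\aleph_0}$, this fails for $A=C[0,1]\otimes\K$. Thus it is independent of ZFC whether Dixmier's theorem on prime ideals extends from separable C$^*$-algebras to their multiplier algebras.
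\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $\sigma$-unital C$^*$-algebra and let $M(A)$ be its multiplier algebra. If $A=C_0(X)$ then the closed ideals of $M(A)$ correspond to the closed subsets of $\beta X$. If $A$ is the algebra $\K$ of compact operators then the ideals of $M(A)$ can be read off from singular values \cite{Cal}. Beyond these cases, the problem of finding the ideals of $M(A)$ from data in $A$ has been treated one class at a time. There are descriptions for AF-algebras \cite{Ell87, Lin88} and, through projections, for algebras of real rank zero \cite{Zha, Goo, Per}. For simple algebras it is known when $M(A)/A$ is simple \cite{Lin91, Ror91} and, under comparison hypotheses, when it has finitely many ideals \cite{Ror91, KNZ19}. Direct sums of unital algebras are covered by the computation of the Cuntz semigroup of a product in \cite{APT20}, but, as noted in \cite{Vil}, there has been no counterpart of the multiplier algebra in the theory of Cuntz semigroups.

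Archbold and Somerset have studied the problem for a $C_0(X)$-algebra $A$ with fibres $A/J_x$. Here $M(A)$ has two natural ideals $H_x\subseteq\tilde J_x$ at each point $x$. In \cite{AS14} they call the equality $H_x=\tilde J_x$ `spectral synthesis at $x$' and characterize it for separable $A$, while in \cite{AS12, AS20} they obtain large families of ideals of $M(A)$ and of its subquotients. These results exhibit parts of the ideal lattice. As far as we know, no description of the whole lattice has been available, even for $A=C[0,1]\otimes\K$. The purpose of this paper is to give one for every $\sigma$-unital $A$, and then to decide whether the primitive ideals are precisely the prime elements of that lattice.

For $y\in M(A)$ and $\eps>0$, the multiplier $(|y|-\eps)_+$ has a rank $r_\eps(y)$ in the Cuntz semigroup $\Cu(A)$. When $A=\K$, this counts the singular values of $y$ above $\eps$. The first main result (Theorem~\ref{distance}) implies that $y$ belongs to the closed ideal generated by $z$ if and only if, for each $\eps>0$, there are $\delta>0$ and $N\in\N$ such that $r_\eps(y)\le Nr_\delta(z)$ and
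$$\hbox{for every $c\in A$ there is $c'\in A$ with }\quad r_\eps(y-c')\le Nr_\delta(z-c).$$
The second (Theorem~\ref{lattice}) identifies the whole lattice of closed ideals of $M(A)$ with a lattice of sets of series in $\Cu(A)$, two series being compared through their tails. For a $C_0(X)$-algebra over a finite-dimensional space, the inequalities above can be tested in the fibres. Testing them at $x$ gives the ideals containing $\tilde J_x$, and testing them near $x$ gives those containing $H_x$ (Theorem~\ref{fibres}).

Dixmier \cite{Dix60} proved that every closed prime ideal of a separable C$^*$-algebra is primitive, so that the primitive ideal space can be recovered from the ideal lattice. Weaver \cite{Wea} showed that this can fail without separability. For multiplier algebras of separable algebras, we show that the question cannot be settled in ZFC. Dixmier's theorem holds for all of them under the Continuum Hypothesis (Corollary~\ref{CH}). On the other hand, if $\cf\mathfrak d<2^{\aleph_0}$, where $\mathfrak d$ is the dominating number, then it fails for the algebra of bounded $*$-strongly continuous functions from $[0,1]$ to $B(\ell^2)$ (Theorem~\ref{counter}). The offending prime ideal contains $H_x$ but not $\tilde J_x$, so it is a product of the failure of spectral synthesis.

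Several of the tools have a long history. The reduction of multipliers to block form goes back to Elliott \cite{Ell74} and is developed in \cite{Zha, KNZ17}. Comparison of tails is the idea behind Lin's minimal ideal \cite{Lin91, KNZ18}. The patching in Section 5 is of the kind used in \cite{FH}, and transfinite constructions of pure states under the Continuum Hypothesis appear, for instance, in \cite{AW}. The counting argument in Section 6 is descended from those of Weaver and Katsura \cite{Wea, Kat}, and the use of $\cf\mathfrak d$ there follows an idea of Canjar \cite{Can}.

Section 2 sets up ranks and partitions of unity, and Section 3 determines the ideal lattice. Section 4 makes the description concrete for algebras of finite nuclear dimension, $\mathcal Z$-stable algebras and $C_0(X)$-algebras. Sections 5 and 6, which do not depend on Sections 3 and 4, contain the two halves of the independence result.

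\section{Ranks of multipliers}

This section fixes the notation and records some elementary estimates. From now on, `ideal' means closed two-sided ideal, $\Id(y)$ is the ideal generated by $y$, and $\N=\{1,2,\dots\}$. The algebra $A$ is always $\sigma$-unital, and $h$ is a strictly positive element of $A$.

The Cuntz semigroup $\Cu(A)$ is the ordered monoid of Cuntz classes $[a]$ of positive elements $a\in A\otimes\K$. We write $s'\ll s$ if every increasing sequence with supremum at least $s$ has a term which is at least $s'$. We use the following standard facts \cite{CEI, GP}.

\smallskip
(C1) If $a\le b$ then $[a]\le[b]$. Also $[cc^*]=[c^*c]$, and $[a+b]\le[a]+[b]$ with equality when $ab=0$. Each set $\{a:[a]\le s\}$ is norm closed.

(C2) Increasing sequences have suprema, and both suprema and $\ll$ are compatible with addition. For $\eps>0$ we have $[(a-\eps)_+]\ll[a]$, and $[a]$ is the supremum of these classes.

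(C3) If $[a]\le N[b]$ and $\eps>0$ then $(a-\eps)_+=\sum_{i=1}^Nd_i^*bd_i$ for some $d_i\in A\otimes\K$.
\smallskip

For $w,y\in M(A)$ and $\eps>0$, define
$$r(w)=[whw^*],\qquad r_\eps(y)=r\big((|y|-\eps)_+\big).$$
Every $a\in A_+$ is a limit of elements $h^{1/2}a'h^{1/2}$ with $a'\in A_+$, so $[waw^*]\le r(w)$ by (C1). It follows that $r$ does not depend on $h$, that $r(w)=[ww^*]$ for $w\in A$, and that $r(uwv)\le r(w)$ for $u,v\in M(A)$. Since $(w+w')h(w+w')^*\le2whw^*+2w'hw'^*$, we also have $r(w+w')\le r(w)+r(w')$.

\begin{lemma}\label{rank}
Let $y\in M(A)$ and $\eps>0$.

{\rm (i)} There is $w\in M(A)$ with $\|y-w\|\le\eps$ and $r(w)\le r_\eps(y)$.

{\rm (ii)} If $w\in M(A)$ and $\|y-w\|<\eps$ then $(|y|-\eps)_+=uwv$ for some $u,v\in M(A)$. Hence $r_\eps(y)\le r(w)$.

{\rm (iii)} If $z,u_i,v_i\in M(A)$, $\delta>0$ and
$$\Big\|y-\sum_{i=1}^Nu_izv_i\Big\|+\delta\sum_{i=1}^N\|u_i\|\,\|v_i\|<\eps,$$
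then $r_\eps(y)\le Nr_\delta(z)$.
\end{lemma}

\begin{proof}
Set $f=(|y|-\eps)_+$ and $\psi(t)=1/\max\{t,\eps\}$. For (i), take $w=y\psi(|y|)f$.

For (ii), set $u_0=\psi(|y|)^2y^*$. Then $\|u_0\|\le1/\eps$ and $u_0yf=f$, so $u_0wf=(1-u_0(y-w))f$. The element $1-u_0(y-w)$ is invertible, and (ii) follows.

For (iii), use (i) to choose $z'$ with $\|z-z'\|\le\delta$ and $r(z')\le r_\delta(z)$, and apply (ii) with $w=\sum_iu_iz'v_i$.
\end{proof}

In particular, $r_\eps(y)$ decreases as $\eps$ increases, and $r_\eps(y)\le r(y)$.

By a {\sl partition of unity} in $A$ we mean a sequence $(g_k)$ of commuting positive elements of $A$ such that $g_jg_k=0$ for $|j-k|\ge2$ and $\sum_kg_k^2=1$ strictly. For a bounded sequence $(z_k)$ in $M(A)$, the series $\sum_kg_kz_kg_k$ then converges strictly, and its sum has norm at most $\sup_k\|z_k\|$. The next lemma is well known. One takes $g_k=(e_k-e_{k-1})^{1/2}$, where $e_0=0$ and $(e_k)$ is a sufficiently quasi-central approximate unit in $C^*(h)$ with $e_{k+1}e_k=e_k$ (see \cite[3.12.14]{Ped}).

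\begin{lemma}\label{partition}
Let $F_1,F_2,\dots$ be finite subsets of $M(A)$. Then there is a partition of unity $(g_k)$ in $A$ such that $\|g_ky-yg_k\|\le2^{-k}$ for all $k$ and all $y\in F_k$.
\end{lemma}

Set $B=A\otimes\K$ and $p=1\otimes e_{11}$. We identify $A$ with $pBp$, $M(A)$ with $pM(B)p$, and $\Cu(A)$ with $\Cu(B)$. Ranks of elements of $M(A)$ are the same whether computed in $M(A)$ or in $M(B)$. Fix isometries $v_k\in1\otimes B(\ell^2)\subseteq M(B)$ with $\sum_kv_kv_k^*=1$ strictly, and for $E\subseteq\N$ set $q_E=\sum_{k\in E}v_kv_k^*$. A bounded sequence $a=(a_k)$ in $B_+$ determines the {\sl diagonal multiplier}
$$D(a)=\sum_kv_ka_kv_k^*\in M(B).$$

A {\sl series} in $\Cu(A)$ is a sequence $s=(s_k)$ of elements of $\Cu(A)$, and its {\sl tails} are the sums $T_m(s)=\sum_{k\ge m}s_k$. For $a$ as above, let $\sigma_\eps(a)$ be the series with terms $[(a_k-\eps)_+]$.

The rank of $D(a)q_{[1,n]}$ is $\sum_{k\le n}[a_k]$, and is at most $r(D(a))$. Moreover $q_{[1,n]}b\to b$ for $b\in B$. Hence $r(D(a))=\sum_k[a_k]$ by (C1). Applying this to the sequence $((a_k-\eps)_+)$ with its first $m-1$ terms set to zero, we obtain
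\begin{equation}\label{tails}
r_\eps\big(D(a)q_{[m,\infty)}\big)=T_m(\sigma_\eps(a)).
\end{equation}

\section{The ideal lattice of the multiplier algebra}

In this section we find the distance to a principal ideal of $M(A)$ (Theorem~\ref{distance}) and then determine all the ideals (Theorem~\ref{lattice}). We need one relation between multipliers and one between series.

For $y,z\in M(A)$ and $\eps>0$, write $y\sqsubseteq_\eps z$ if there are $\delta>0$ and $N\in\N$ such that

\smallskip
(a) $r_\eps(y)\le Nr_\delta(z)$;

(b) for every $c\in A$ there is $c'\in A$ with $r_\eps(y-c')\le Nr_\delta(z-c)$.
\smallskip

\noindent Write $y\sqsubseteq z$ if $y\sqsubseteq_\eps z$ for all $\eps>0$. The relation $\sqsubseteq$ is transitive. It is defined in the same way on $M(B)$, with $c,c'\in B$.

For series $s$ and $t$, write $s\preceq t$ if there is $N\in\N$ such that $T_1(s)\le NT_1(t)$ and, for every $m$, there is $l$ with $T_l(s)\le NT_m(t)$. This relation is transitive and is compatible with termwise addition.

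\begin{lemma}\label{easy}
Let $y,z\in M(A)$. If $\|y+\Id(z)\|<\eps$ then $y\sqsubseteq_\eps z$.
\end{lemma}

\begin{proof}
Choose $u_i$, $v_i$ and $\delta$ satisfying the hypothesis of Lemma~\ref{rank}(iii). This gives (a). For $c\in A$, set $c'=\sum_iu_icv_i$. The same hypothesis holds for $y-c'$ and $z-c$, and this gives (b).
\end{proof}

\begin{lemma}\label{diagonal}
For each $y\in M(B)$ there is a bounded sequence $a$ in $B_+$ such that $\Id(y)=\Id(D(a))$.
\end{lemma}

\begin{proof}
We may assume that $y\ge0$. Choose a partition of unity $(g_k)$ in $B$ with $\|g_ky-yg_k\|\le2^{-k}$, and set $a_k=yg_k^2y$. For $i=0,1$, with congruences taken modulo $2$, set
$$W_i=\sum_{k\equiv i}v_kg_k,\qquad d_i=\sum_{k\equiv i}v_k(yg_k-g_ky),\qquad V_i=W_iy+d_i=\sum_{k\equiv i}v_kyg_k.$$
The first and last series converge strictly and the second converges in norm. The sum $W=W_0+W_1$ is an isometry. Since $g_jg_k=0$ for distinct $j,k$ of the same parity, $D(a)=V_0V_0^*+V_1V_1^*$. Hence $\Id(D(a))$ is the ideal generated by $V_0$ and $V_1$.

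Since $d_i\in\Id(y)$, this ideal is contained in $\Id(y)$. Conversely, it contains $v_k^*V_i=yg_k$ for $k\equiv i$, and the adjoint $g_ky$. It therefore contains $d_i$, hence $W_iy$, and hence $y=W^*Wy$.
\end{proof}

\begin{prop}\label{compare}
Let $a$ and $b$ be bounded sequences in $B_+$.

{\rm (i)} If $D(a)\sqsubseteq D(b)$ then for each $\eps>0$ there is $\delta>0$ with $\sigma_\eps(a)\preceq\sigma_\delta(b)$.

{\rm (ii)} If $\sigma_\eps(a)\preceq\sigma_\delta(b)$ for some $\eps,\delta>0$, then $(D(a)-3\eps)_+\in\Id(D(b))$.
\end{prop}

\begin{proof}
(i) Let $\delta$ and $N$ witness $D(a)\sqsubseteq_{\eps/2}D(b)$. By (a) and \eqref{tails}, $T_1(\sigma_\eps(a))\le NT_1(\sigma_\delta(b))$. Given $m$, apply (b) to $c=D(b)q_{[1,m)}\in B$. This gives $c'\in B$ with $r_{\eps/2}(D(a)-c')\le NT_m(\sigma_\delta(b))$. Choose $l$ with $\|c'q_{[l,\infty)}\|<\eps/2$. By Lemma~\ref{rank}(iii),
$$T_l(\sigma_\eps(a))=r_\eps\big(D(a)q_{[l,\infty)}\big)\le r_{\eps/2}(D(a)-c')\le NT_m(\sigma_\delta(b)).$$

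(ii) Let $N$ witness $\sigma_\eps(a)\preceq\sigma_\delta(b)$. We construct integers $l_1<l_2<\dots$ and $m_1,m_2,\dots$ with
\begin{equation}\label{choice}
T_{l_j}(\sigma_\eps(a))\le NT_{m_j}(\sigma_\delta(b)).
\end{equation}
Begin with $l_1=m_1=m_2=1$ and $l_2=2$. Suppose that $l_j$, $l_{j+1}$ and $m_j$ have been chosen, and set $E_j=[l_j,l_{j+1})$. By \eqref{choice} and (C2), there is $m_{j+2}>m_j$ such that, with $F_j=[m_j,m_{j+2})$,
$$\sum_{k\in E_j}[(a_k-2\eps)_+]\le N\sum_{k\in F_j}[(b_k-\delta)_+].$$
Now choose $l_{j+2}>l_{j+1}$ so that \eqref{choice} holds for $j+2$. The intervals $E_j$ partition $\N$. The intervals $F_j$ with $j$ of a given parity are disjoint.

By (C3), there are $d_{j,1},\dots,d_{j,N}\in B$ such that the elements
$$w_{j,i}=q_{F_j}(D(b)-\delta)_+^{1/2}d_{j,i}\,q_{E_j}$$
satisfy $\sum_iw_{j,i}^*w_{j,i}=(D(a)-3\eps)_+q_{E_j}$. In particular they are uniformly bounded. Fix $i$ and a parity for $j$. The corresponding $w_{j,i}$ have orthogonal left supports under the $q_{F_j}$ and orthogonal right supports under the $q_{E_j}$, so their sum converges strictly to some $W\in M(B)$. With $\chi(t)=\min\{t/\delta,1\}$ we have $W=\chi(D(b))W\in\Id(D(b))$. The sum of the $2N$ elements $W^*W$ obtained in this way is $(D(a)-3\eps)_+$.
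\end{proof}

\begin{thm}[{\bf distance to a principal ideal}]\label{distance}
Let $A$ be a $\sigma$-unital C$^*$-algebra and let $y,z\in M(A)$. Then
$$\|y+\Id(z)\|=\inf\{\eps>0:y\sqsubseteq_\eps z\}.$$
In particular, $y\in\Id(z)$ if and only if $y\sqsubseteq z$.
\end{thm}

\begin{proof}
Suppose first that $y\sqsubseteq z$ in $M(A)$. For $c\in B$ we have $z-pcp=p(z-c)p$, so $r_\delta(z-pcp)\le r_{\delta/2}(z-c)$ by Lemma~\ref{rank}(iii). Hence $y\sqsubseteq z$ in $M(B)$. By Lemma~\ref{diagonal}, choose $D(a)$ and $D(b)$ generating the same ideals of $M(B)$ as $y$ and $z$ respectively. Lemma~\ref{easy} gives $D(a)\sqsubseteq y\sqsubseteq z\sqsubseteq D(b)$, and so $D(a)\in\Id(D(b))$ by Proposition~\ref{compare}. Thus $y$ lies in the ideal of $M(B)$ generated by $z$. Compressing by $p$, it lies in the ideal of $M(A)$ generated by $z$.

Now suppose only that $y\sqsubseteq_\eps z$, with witnesses $\delta$ and $N$. Let $\eta>\eps$ and set $f=(|y|-\eta)_+$. Then $r(f)\le Nr_\delta(z)$. Given $c\in A$, take $c'$ as in (b), and choose $w$ with $\|y-c'-w\|\le\eps$ and $r(w)\le r_\eps(y-c')$. By Lemma~\ref{rank}(ii), $f=u(w+c')v$ for some $u,v\in M(A)$. Hence
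$$r(f-uc'v)\le r(w)\le Nr_\delta(z-c).$$
It follows that $f\sqsubseteq z$, so $f\in\Id(z)$ and $\|y+\Id(z)\|\le\eta$. Thus the norm is at most the infimum, and Lemma~\ref{easy} gives the opposite inequality.
\end{proof}

For series, we write $t'\ll t$ if $t'_k\ll t_k$ for all $k$. A non-empty set $\cS$ of series is a {\sl series ideal} if

\smallskip
(S1) $s+t\in\cS$ whenever $s,t\in\cS$;

(S2) $s\in\cS$ whenever $s\preceq t\in\cS$;

(S3) for each $s\in\cS$ there are series $t'\ll t$ with $s\preceq t'$ and $t\in\cS$.
\smallskip

\noindent This notion refers only to the ordered monoid $\Cu(A)$. For an ideal $I$ of $M(B)$, set
$$\cS(I)=\{s:\ s\preceq\sigma_\eps(a)\hbox{ for some $\eps>0$ and some $a$ with }D(a)\in I\}.$$

\begin{thm}[{\bf the ideal lattice}]\label{lattice}
Let $A$ be a $\sigma$-unital C$^*$-algebra.

{\rm (i)} The map $I\mapsto\cS(I)$ is an order isomorphism from the lattice of ideals of $M(A\otimes\K)$ onto the set of all series ideals of $\Cu(A)$.

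{\rm (ii)} Let $(g_k)$ be any partition of unity in $A$ and let $u$ be the series with terms $[g_k]$. Sending an ideal of $M(A)$ to $\cS(I)$, where $I$ is the ideal that it generates in $M(A\otimes\K)$, gives an order isomorphism from the lattice of ideals of $M(A)$ onto the set of series ideals contained in $\{s:s\preceq u\}$.
\end{thm}

\begin{proof}
(i) For bounded sequences $a$ and $b$ in $B_+$, let $a*b$ be the sequence $a_1,b_1,a_2,b_2,\dots$. With the isometries $U_1=\sum_kv_{2k-1}v_k^*$ and $U_2=\sum_kv_{2k}v_k^*$ we have $D(a*b)=U_1D(a)U_1^*+U_2D(b)U_2^*$. Therefore
$$\Id(D(a*b))=\Id(D(a))+\Id(D(b)).$$
Also $T_{2m-1}(\sigma_\eps(a*b))=T_m(\sigma_\eps(a)+\sigma_\eps(b))$, so each of the series $\sigma_\eps(a*b)$ and $\sigma_\eps(a)+\sigma_\eps(b)$ is $\preceq$ the other. Hence $\cS(I)$ satisfies (S1). Condition (S2) is clear, and (S3) holds because $\sigma_\eps(a)\ll\sigma_{\eps/2}(a)$.

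The map $I\mapsto\cS(I)$ preserves inclusions. Suppose that $\cS(I)\subseteq\cS(I')$ and that $D(a)\in I$. For each $\eps>0$ we have $\sigma_\eps(a)\preceq\sigma_\delta(b)$ for some $\delta>0$ and some $b$ with $D(b)\in I'$. Hence $D(a)\in I'$ by Proposition~\ref{compare}(ii), and so $I\subseteq I'$ by Lemma~\ref{diagonal}.

It remains to prove surjectivity. Let $\cS$ be a series ideal, and let $\mathcal A$ be the set of $a$ such that $\sigma_\eps(a)\in\cS$ for every $\eps>0$. Then $\mathcal A$ is closed under $*$, so the ideals $\Id(D(a))$ $(a\in\mathcal A)$ form an upward directed family. Let $I$ be the closure of their union. We show that $\cS(I)=\cS$.

Let $s\in\cS$ and take $t'$ and $t$ as in (S3). Write $t_k=[b_k]$, choose $\eps_k>0$ with $t'_k\le[(b_k-\eps_k)_+]$, and set $a_k=\min\{b_k/\eps_k,1\}$. Then $\sigma_\eps(a)\le t$ termwise for all $\eps$, so $a\in\mathcal A$. Also $t'\le\sigma_{1/2}(a)$ termwise, so $s\in\cS(I)$.

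Conversely, let $D(a)\in I$ and $\eps>0$. There is $b\in\mathcal A$ with $\|D(a)+\Id(D(b))\|<\eps/2$, and then $(D(a)-\eps/2)_+\in\Id(D(b))$. Applying Lemma~\ref{easy} and Proposition~\ref{compare}(i) to this diagonal multiplier, we obtain $\sigma_\eps(a)\preceq\sigma_\delta(b)\in\cS$ for some $\delta>0$. Thus $\cS(I)\subseteq\cS$.

(ii) The ideals of the corner $M(A)=pM(B)p$ correspond to the ideals of $M(B)$ contained in $\Id(p)$. So it suffices to show that $\cS(\Id(p))=\{s:s\preceq u\}$. Set $b_k=g_k^2$ and $W_i=\sum_{k\equiv i}v_kg_k$. Then
$$p=W_0^*W_0+W_1^*W_1,\qquad D(b)=W_0W_0^*+W_1W_1^*,$$
so $\Id(p)=\Id(D(b))$. By Lemma~\ref{easy} and Proposition~\ref{compare}(i), $\cS(\Id(p))$ consists of those $s$ with $s\preceq\sigma_\delta(b)$ for some $\delta>0$. Clearly $\sigma_\delta(b)\preceq u$. On the other hand, with $b_0=0$, we have $g_k(b_{k-1}+b_k+b_{k+1})=g_k$. Functional calculus then gives $[g_k]\le\sum_{|j-k|\le1}[(b_j-1/4)_+]$, and hence $u\preceq\sigma_{1/4}(b)$.
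\end{proof}

\begin{cor}\label{invariant}
Let $A_1$ and $A_2$ be stable $\sigma$-unital C$^*$-algebras with $\Cu(A_1)\cong\Cu(A_2)$. Then $M(A_1)$ and $M(A_2)$ have isomorphic ideal lattices, and so do the corona algebras $M(A_1)/A_1$ and $M(A_2)/A_2$.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{lattice}(i). For the second, note that $D(a)\in B$ if and only if $\|a_k\|\to0$. The construction in the proof of Theorem~\ref{lattice}(i) then shows that $\cS(B)$ consists of those $s$ for which $s\preceq t'\ll t$ for some $t$ with only finitely many non-zero terms. Every isomorphism of Cuntz semigroups preserves this set.
\end{proof}

\section{Traces and $C_0(X)$-algebras}

The conditions in Section 3 involve the order of $\Cu(A)$ only up to bounded multiples. In this section we exploit this to replace $\Cu(A)$ by simpler data.

A {\sl functional} on $\Cu(A)$ is a map to $[0,\infty]$ which preserves $0$, addition, order and suprema of increasing sequences. The functionals are precisely the dimension functions of the lower semi-continuous $2$-quasitraces \cite{ERS}. The semigroup has {\sl $n$-comparison} if $s\le t_0+\dots+t_n$ whenever, for each $j$, there is $k\ge1$ with $(k+1)s\le kt_j$. This holds if $A$ has nuclear dimension at most $n$ \cite{Rob11}, and it holds with $n=0$ if $A$ is $\mathcal Z$-stable \cite{Ror04}.

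\begin{cor}\label{traces}
Let $A$ be a $\sigma$-unital C$^*$-algebra such that $\Cu(A)$ has $n$-comparison for some $n$. Then Theorems~\ref{distance} and~\ref{lattice} remain true when each inequality $s\le Nt$ in the definitions of $\sqsubseteq_\eps$ and $\preceq$ is replaced by the requirement that $\lambda(s)\le N\lambda(t)$ for all functionals $\lambda$.
\end{cor}

\begin{proof}
It suffices to show that if $\lambda(s)\le\lambda(t)$ for all $\lambda$ then $s\le2(n+1)t$. Let $s'\ll s$. By \cite[Proposition 2.2.6]{Rob13} there are $j,k\in\N$ with $j/k>3/4$ and $js'\le kt$. Then $(2k+1)s'\le4js'\le2k(2t)$, so $s'\le2(n+1)t$. Now take the supremum over $s'$.
\end{proof}

We turn to $C_0(X)$-algebras, using the notation of \cite{AS14}. Thus $X$ is a locally compact Hausdorff space and $\phi:\Prim(A)\to X$ is a continuous map with image $X_\phi$. For a non-empty closed subset $F$ of $X_\phi$, let $J_F$ be the intersection of the primitive ideals in $\phi^{-1}(F)$, and let $\tilde J_F$ be its strict closure. The canonical map $M(A)\to M(A/J_F)$ has kernel $\tilde J_F$, and it is surjective because $A$ is $\sigma$-unital \cite[Theorem 10]{SAW}. For $F=\{x\}$ we write $J_x$ and $\tilde J_x$, and $y(x)$ denotes the image of $y\in M(A)$ in $M(A/J_x)$.

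The algebra $M(A)$ is a $C(\beta X)$-algebra, with fibre $M(A)/H_x$ at $x\in X_\phi$. By \cite[Proposition 2.4]{AS14}, $H_x$ is the norm closure of the set of $y$ which vanish on a neighbourhood of $x$. Equivalently, it is the closure of the directed union of the ideals $\tilde J_F$, where $F$ runs through the closed neighbourhoods of $x$ in $X_\phi$.

We say that $X$ has dimension at most $d$ if all its compact subsets have covering dimension at most $d$. The next lemma uses a standard colouring argument.

\begin{lemma}\label{colour}
Let $A$ be a $C_0(X)$-algebra, where $X$ has dimension at most $d$. Let $s,t\in\Cu(A)$, and suppose that their images in $\Cu(A/J_x)$ satisfy $s(x)\le t(x)$ for every $x\in X_\phi$. Then $s\le(d+1)t$.
\end{lemma}

\begin{proof}
Write $s=[a]$ and $t=[b]$, and let $\eps>0$. The set $Z=\{x:\|a(x)\|\ge\eps\}$ is compact. By the upper semi-continuity of norm functions, each point of $X$ has a neighbourhood on which $\|(a-c^*bc)(\cdot)\|<\eps$ for some $c\in B$. A compact neighbourhood of $Z$ has a finite open cover which refines these neighbourhoods and is a union of $d+1$ families of disjoint sets.

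We therefore obtain finitely many non-negative $f_j\in C_0(X)$ and elements $c_j\in B$ with the following properties. The sum $\sum_jf_j$ is at most $1$, and equals $1$ on $Z$. We have $\|(a-c_j^*bc_j)(x)\|<\eps$ wherever $f_j(x)>0$. Finally, the indices fall into $d+1$ classes, within each of which the $f_j$ are orthogonal.

Let $R_i$ be the sum of the elements $f_j^{1/2}c_j$ over the $i$th class. Then $\sum_iR_i^*bR_i=\sum_jf_jc_j^*bc_j$, and this is within $\eps$ of $a$ in every fibre. Hence $[(a-2\eps)_+]\le(d+1)t$. Now let $\eps\to0$.
\end{proof}

For $V\subseteq X_\phi$, say that $y\sqsubseteq_\eps z$ {\sl over $V$} if there are $\delta>0$ and $N\in\N$ such that $r_\eps(y(x))\le Nr_\delta(z(x))$ for all $x\in V$, and for every $c\in A$ there is $c'\in A$ with
$$r_\eps\big((y-c')(x)\big)\le Nr_\delta\big((z-c)(x)\big)\qquad(x\in V).$$

\begin{thm}\label{fibres}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra, where $X$ has finite dimension, and let $y,z\in M(A)$.

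{\rm (i)} For each non-empty closed set $F\subseteq X_\phi$, the distance from $y$ to $\Id(z)+\tilde J_F$ is the infimum of those $\eps$ for which $y\sqsubseteq_\eps z$ over $F$.

{\rm (ii)} For each $x\in X_\phi$, the distance from $y$ to $\Id(z)+H_x$ is the infimum of those $\eps$ for which $y\sqsubseteq_\eps z$ over some neighbourhood of $x$.
\end{thm}

\begin{proof}
The distance in (i) can be computed in $M(A)/\tilde J_F=M(A/J_F)$. Ranks commute with quotient maps. So, by Lemma~\ref{colour}, $y\sqsubseteq_\eps z$ over $F$ if and only if the images of $y$ and $z$ are related by $\sqsubseteq_\eps$ in $M(A/J_F)$. Thus (i) follows from Theorem~\ref{distance}. Part (ii) follows by taking the infimum over the closed neighbourhoods $F$ of $x$.
\end{proof}

Taking $F=X_\phi$ gives a fibrewise test for membership of $\Id(z)$. Spectral synthesis at $x$ is the assertion that the test over $\{x\}$ and the test over neighbourhoods of $x$ give the same distances. When it fails, (ii) describes the ideals of the fibre $M(A)/H_x$ which are not seen in $M(A/J_x)$.

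For algebras of continuous trace, the lattice itself can be described without operators. Let $L(X)$ be the ordered monoid of lower semi-continuous functions from $X$ to $\{0,1,\dots,\infty\}$. The relations $\ll$ and $\preceq$, and series ideals, are defined for $L(X)$ exactly as for $\Cu(A)$.

\begin{cor}\label{ctstrace}
Let $A$ be a separable, stable C$^*$-algebra of continuous trace whose spectrum $X$ has finite dimension. Then the lattice of ideals of $M(A)$ is isomorphic to the lattice of series ideals of $L(X)$. In particular, it does not depend on the Dixmier--Douady class of $A$.
\end{cor}

\begin{proof}
Let $d=\dim X$, and let $\gamma:\Cu(A)\to L(X)$ send $[a]$ to the function $x\mapsto\operatorname{rank}a(x)$. This map preserves addition, order and suprema. By Lemma~\ref{colour}, $\gamma(s)\le\gamma(t)$ implies that $s\le(d+1)t$.

The map $\gamma$ also preserves $\ll$. Indeed, let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\eps/2]$ and to $1$ on $[\eps,\infty)$. The function $\theta(x)=\operatorname{Tr}\chi(a(x))$ is continuous with compact support, and $\gamma[(a-\eps)_+]\le\theta\le\gamma[a]$. If $(f_n)$ increases to a function at least $\gamma[a]$, then the open sets $\{f_n>\theta-1\}$ increase and cover $X$. One of them contains the support of $\theta$, and for this $n$ we have $f_n\ge\gamma[(a-\eps)_+]$.

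Next, let $U\subseteq X$ be open. By Fell's condition, $U$ has a countable open cover of order at most $d+1$ by sets $U_i$ for which there is a positive contraction $a_i$ of rank one on $U_i$ and zero elsewhere. The rank function of $\sum_i2^{-i}a_i$ lies between $1_U$ and $(d+1)1_U$. Writing $f=\sum_{n\ge1}1_{\{f\ge n\}}$, we see that for each $f\in L(X)$ there is $t\in\Cu(A)$ with $f\le\gamma(t)\le(d+1)f$.

It follows that $\gamma$ induces an additive order isomorphism between the $\preceq$-equivalence classes of series in $\Cu(A)$ and those in $L(X)$. Hence the sets satisfying (S1) and (S2) correspond. Condition (S3) passes from $\Cu(A)$ to $L(X)$ because $\gamma$ preserves $\ll$. It passes back because, if $f'\ll f\le\gamma(t)$, then $f'\le\gamma(t')$ for some $t'\ll t$ by (C2). Now apply Theorem~\ref{lattice}(i).
\end{proof}

\begin{example}
{\sl Condition {\rm (b)} cannot be omitted.} Let $A=C[0,1]\otimes\K$. Then $M(A)$ is the algebra of bounded $*$-strongly continuous functions from $[0,1]$ to $B(\ell^2)$ \cite{APT73}, and $r_\eps(y(x))$ is the dimension of the spectral subspace of $|y(x)|$ for $(\eps,\infty)$. Choose unit vectors $\xi(x)$, depending continuously on $x\in(0,1]$, with $\xi(x)\in\operatorname{span}\{e_n,e_{n+1}\}$ for $1/(n+1)\le x\le1/n$. Let $y(x)$ be the projection onto $\mathbb C\xi(x)$, let $y(0)=0$, and let $z=1\otimes e_{11}$. The rank of $y$ is nowhere greater than that of $z$, so (a) holds. However, $\Id(z)=A$ and $\|y+A\|=1$, and (b) fails for $c=z$ and $\eps<1$. Note that $y\in\tilde J_0\setminus H_0$.
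\end{example}

\section{Prime ideals under the Continuum Hypothesis}

In this section we show that, under the Continuum Hypothesis, every prime ideal of the multiplier algebra of a separable C$^*$-algebra is primitive. The aim is to build a pure state which vanishes on a given prime ideal but on no larger ideal. Proposition~\ref{extend} shows that, after countably many ideals have been dealt with, one more can always be added. We begin with a finite version of this step.

\begin{lemma}\label{weights}
Let $w_1,\dots,w_k$ be contractions in a unital C$^*$-algebra with $w_i^*w_j=0$ for $i\ne j$. Let $b_1,\dots,b_k$ be elements such that $b_nw_j=w_j$ for $j\ge n$ and $b_nw_j=0$ for $j<n$. Set
$$f=\sum_{j=1}^k2^jw_j,\qquad y=f(1+f^*f)^{-1/2}.$$
Then $y$ is a contraction, and for each $n\le k$ there are contractions $s$ and $t$ with $sb_nyt\ge\frac12w_n^*w_n$.
\end{lemma}

\begin{proof}
Set $T=(b_nf)^*(b_nf)=\sum_{j\ge n}4^jw_j^*w_j$ and $R=(4^n+T)^{-1/2}$. Since $1+\sum_{j=1}^{n-1}4^j\le4^n$, we have $1+f^*f\le4^n+T$. Hence $s=R(b_nf)^*$ and $t=(1+f^*f)^{1/2}R$ are contractions. The function $\lambda\mapsto\lambda/(4^n+\lambda)$ is operator monotone and $T\ge4^nw_n^*w_n$, so
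$$sb_nyt=T(4^n+T)^{-1}\ge w_n^*w_n(1+w_n^*w_n)^{-1}\ge\tfrac12w_n^*w_n.\qedhere$$
\end{proof}

\begin{prop}\label{extend}
Let $A$ be a $\sigma$-unital C$^*$-algebra and let $J$ be a prime ideal of $M(A)$ containing $A$. Let $b\in M(A)$ be a positive contraction with $\|b+J\|=1$, and let $I$ be an ideal of $M(A)$ not contained in $J$. Then there is a state $\omega$ of $M(A)$ with $\omega(J)=\{0\}$, $\omega(b)=1$ and $\omega(I)\ne\{0\}$.
\end{prop}

\begin{proof}
Let $\chi_n:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,1-2^{-n}]$ and to $1$ on $[1-2^{-n-1},1]$. Set $b_n=\chi_n(b)$. Then $b_nb_{n+1}=b_{n+1}\notin J$, and for each $y$ the sequence $\|b_ny+J\|$ is non-increasing.

Suppose that this sequence has a positive limit for some $y\in I$. Then there are $\eta>0$ and states $\psi_n$ vanishing on $J$ with $\psi_n(b_nyy^*b_n)\ge\eta$. Any weak$^*$ cluster point of the functionals $\psi_n(b_n\,\cdot\,b_n)$ is positive, vanishes on $J$ and at $1-b$, and is at least $\eta$ at $yy^*$. Normalizing it gives the required state. It is enough, therefore, to derive a contradiction from the assumption that
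\begin{equation}\label{null}
\|b_ny+J\|\to0\qquad(y\in I+J).
\end{equation}

We first construct elements to which Lemma~\ref{weights} applies. By functional calculus, choose positive contractions $x,x_0\in I$ with $x_0x=x_0\notin J$. Fix $n$. Since $J$ is prime, there is $w\in b_{n+1}M(A)x_0$ with $\|w+J\|=1$. Then $b_nw=w=wx$. Let $\psi(\lambda)=\min\{1,\lambda^{-1/2}\}$. Replacing $w$ by $w\psi(w^*w)=\psi(ww^*)w$ preserves these relations and the quotient norm, so we may assume that $\|w\|=1$. By \eqref{null}, there is $n'>n$ with $\|b_{n'}w+J\|\le1/2$. The contraction $w'=(1-b_{n'})w$ satisfies
$$b_nw'=w'=w'x,\qquad b_{n'+1}w'=0,\qquad\|w'+J\|\ge1/2.$$
We repeat this with $n'+1$ in place of $n$, and so on. After passing to a subsequence of $(b_n)$, we obtain contractions $w_1,w_2,\dots$ with $w_jx=w_j$ and $\|w_j+J\|\ge1/2$, such that $b_nw_j=w_j$ for $j\ge n$ and $b_nw_j=0$ for $j<n$. For $i<j$ it follows that $w_i^*w_j=w_i^*b_jw_j=0$.

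Lemma~\ref{weights} now gives contractions $y_k$, and $s_{n,k}$, $t_{n,k}$ for $n\le k$, such that
$$s_{n,k}b_ny_kt_{n,k}\ge\tfrac12w_n^*w_n.$$
Since $f(1+f^*f)^{-1/2}=(1+ff^*)^{-1/2}f$, we also have $y_kx=y_k$. By Lemma~\ref{partition}, choose a partition of unity $(g_k)$ such that $g_k$ commutes to within $2^{-k}$ with $x$, and with $b_n$, $w_n$, $s_{n,k}$ and $t_{n,k}$ for all $n\le k$. For $i=0,1$ and $n\ge1$, define contractions
$$Y_i=\sum_{k\equiv i}g_ky_kg_k,\qquad S_{n,i}=\sum_{k\equiv i,\,k\ge n}g_ks_{n,k}g_k,\qquad S'_{n,i}=\sum_{k\equiv i,\,k\ge n}g_kt_{n,k}g_k.$$
The commutators are norm summable and belong to $A$. Hence $Y_i-Y_ix\in A$, and so $Y_i\in I+J$. For the same reason, and because the $g_k$ of one parity are orthogonal, the following relations hold in $M(A)/A$:
\begin{align*}
\sum_{i=0,1}S_{n,i}\,b_nY_i\,S'_{n,i}
&=\sum_{k\ge n}g_k^3\,s_{n,k}b_ny_kt_{n,k}\,g_k^3\\
&\ge\tfrac12\sum_{k\ge n}g_k^3w_n^*w_ng_k^3
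=\tfrac12w_n^*\Big(\sum_{k\ge1}g_k^6\Big)w_n\ge\tfrac18w_n^*w_n.
\end{align*}
Here each infinite sum is taken strictly in $M(A)$ before passing to the quotient. The last inequality holds because each character of $C^*(g_1,g_2,\dots)$ is non-zero on at most two of the $g_k$, and $\lambda^3+(1-\lambda)^3\ge1/4$ for $0\le\lambda\le1$.

Since $J\supseteq A$, we conclude that $\|b_nY_0+J\|+\|b_nY_1+J\|\ge1/32$ for all $n$. This contradicts \eqref{null}.
\end{proof}

The next theorem needs no set-theoretic hypothesis.

\begin{thm}\label{aleph}
Let $A$ be a $\sigma$-unital C$^*$-algebra and let $J$ be a prime ideal of $M(A)$ containing $A$. Suppose that there are ideals $I_\alpha\not\subseteq J$ $(\alpha<\omega_1)$ such that every ideal properly containing $J$ contains some $I_\alpha$. Then $J$ is primitive.
\end{thm}

\begin{proof}
For a positive contraction $c$, let $\Phi(c)$ be the set of states $\omega$ with $\omega(J)=\{0\}$ and $\omega(c)=1$. This is a weak$^*$ closed face of the state space of $M(A)$. We choose positive contractions $c_\alpha\in I_\alpha$ recursively, so that $\bigcap_{\beta\le\alpha}\Phi(c_\beta)$ is non-empty.

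Suppose that $c_\beta$ has been chosen for $\beta<\alpha$. If $\alpha=0$, set $b=1$. Otherwise, let $b$ be a convex combination of the countably many $c_\beta$ with all coefficients positive. Then $\Phi(b)=\bigcap_{\beta<\alpha}\Phi(c_\beta)$, which is non-empty by compactness. Hence $\|b+J\|=1$.

By Proposition~\ref{extend} and the Krein--Milman theorem, some pure state $\omega\in\Phi(b)$ does not vanish on $I_\alpha$. Its GNS representation is then irreducible on $I_\alpha$. Kadison's transitivity theorem gives a positive contraction $c_\alpha\in I_\alpha$ with $\omega(c_\alpha)=1$, and the recursion continues.

By compactness, $\bigcap_{\alpha<\omega_1}\Phi(c_\alpha)$ is a non-empty closed face, so it contains a pure state. The kernel of the associated irreducible representation contains $J$ and contains no $I_\alpha$. It is therefore equal to $J$.
\end{proof}

\begin{cor}\label{CH}
Assume the Continuum Hypothesis, and let $A$ be a separable C$^*$-algebra. Then every prime ideal of $M(A)$ is primitive. Hence $\Prim(M(A))$ is homeomorphic to the space of prime elements of the lattice in Theorem~\ref{lattice}(ii), with the hull-kernel topology.
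\end{cor}

\begin{proof}
Let $J$ be a prime ideal of $M(A)$. Since $M(A)$ has cardinality at most $2^{\aleph_0}=\aleph_1$, there are at most $\aleph_1$ ideals $\Id(y)$ with $y\notin J$. If $J\supseteq A$, then $J$ is primitive by Theorem~\ref{aleph}.

If $J\not\supseteq A$, then $P=J\cap A$ is a prime ideal of $A$, and it is primitive by Dixmier's theorem. The ideal $\tilde P=\{y\in M(A):yA\subseteq P\}$ is the kernel of the canonical extension to $M(A)$ of an irreducible representation with kernel $P$. Clearly $J\subseteq\tilde P$. Since $\tilde PA\subseteq J$ and $J$ is prime, we also have $\tilde P\subseteq J$. Thus $J$ is primitive.
\end{proof}

\section{A prime ideal which is not primitive}

In this last section we show that Corollary~\ref{CH} cannot be proved in ZFC, even for $C[0,1]\otimes\K$.

Let $\mathfrak c=2^{\aleph_0}$. The dominating number $\mathfrak d$ is the least cardinality of a family $\mathcal D\subseteq\N^\N$ such that every function in $\N^\N$ is eventually bounded by a member of $\mathcal D$. We have $\aleph_1\le\mathfrak d\le\mathfrak c$. Our hypothesis is that $\cf\mathfrak d<\mathfrak c$. This holds unless $\mathfrak d=\mathfrak c$ and $\mathfrak c$ is regular. For instance, it holds in the random real model, where $\mathfrak d=\aleph_1<\mathfrak c$ \cite[Section 11.4]{Bla}.

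The idea is as follows. Up to a small error, a multiplier of $C(X)\otimes\K$ moves the basis vectors of $\ell^2$ by an amount which is bounded by a single function on $\N$. We arrange a family of diagonal projections so that any finitely many of them can be moved together, while no one choice of bounds will bring all of them together.

\begin{thm}\label{counter}
Assume that $\cf\mathfrak d<\mathfrak c$. Let $Y$ be a second countable, locally compact Hausdorff space, and let $x$ be a point of $Y$ which lies in a subset homeomorphic to the Cantor set. Then $M(C_0(Y)\otimes\K)$ has a prime ideal which is not primitive, which contains $H_x$, and which does not contain $\tilde J_x$.
\end{thm}

\begin{proof}
Restriction to the Cantor subset gives a surjection of multiplier algebras \cite[Theorem 10]{SAW}, and an ideal with the stated properties pulls back to another such ideal. Since the Cantor set is homogeneous, we may therefore replace $Y$ and $x$ by
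$$X=\prod_{i\ge1}\mathcal P(\{0,1\}^i),\qquad x_0=(\emptyset,\emptyset,\dots).$$
Write $M=M(C(X)\otimes\K)$, the algebra of bounded $*$-strongly continuous functions from $X$ to $B(\ell^2)$.

\medskip\noindent{\sl Step 1: spacings.}
Set $\kappa=\cf\mathfrak d$. Choose a dominating family of size $\mathfrak d$ consisting of increasing functions $g$ with $g(n)>n$ for all $n$. Write it as an increasing union of $\kappa$ subfamilies, each of size less than $\mathfrak d$. Adjoin the function $n\mapsto n+1$ to each subfamily and close it under composition. We obtain an increasing chain $(\cG_\xi)_{\xi<\kappa}$ with $|\cG_\xi|<\mathfrak d$, such that every function in $\N^\N$ is bounded everywhere by a member of some $\cG_\xi$. Note that $g\circ g'$ bounds both $g$ and $g'$.

Since $\kappa^+\le\mathfrak c$, there is a set $\Lambda\subseteq\{0,1\}^\N$ of cardinality $\kappa^+$. Well-order it in type $\kappa^+$. For distinct $\alpha,\beta\in\Lambda$, choose $\rho(\alpha,\beta)=\rho(\beta,\alpha)<\kappa$ in such a way that $\rho(\cdot,\beta)$ is injective on the predecessors of $\beta$.

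A {\sl spacing} is a choice $\gamma$ of a function $\gamma_{\alpha\beta}\in\cG_{\rho(\alpha,\beta)}$ for each unordered pair of distinct elements of $\Lambda$. The spacings are upward directed in the pointwise order, by composition.

\medskip\noindent{\sl Step 2: clusters.}
Below, $F$ and $G$ denote non-empty finite subsets of $\Lambda$. A cluster will be a finite subset of $\N$ whose points are labelled by such sets. By induction on $|G|$, we define a function $L_G\in\N^\N$ and the notion of a $(G,\gamma)$-cluster. The notion will depend only on the restriction of $\gamma$ to pairs from $G$, and $(G,\gamma)$-clusters will exist with arbitrarily large first point.

A {\sl $(G,\gamma)$-array} starting at $i$ consists of the point $i$, labelled $G$, followed by one $(G',\gamma)$-cluster for each non-empty proper subset $G'$ of $G$. These clusters are placed one after another. If $j'$ is the first point of one of them and $j$ is the point of the array immediately before $j'$, we require that $j'>\gamma_{\alpha\beta}(j)$ for all distinct $\alpha,\beta\in G$. When $|G|=1$, the array is a single point.

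By the inductive hypothesis, there are arrays starting at every $i$. Let $\ell_{G,\gamma}(i)$ be the least possible last point of such an array. As $\gamma$ varies, there are fewer than $\mathfrak d$ functions $\ell_{G,\gamma}$, so they do not form a dominating family. Hence there is $L_G$ such that, for every $\gamma$, we have $L_G(i)\ge\ell_{G,\gamma}(i)$ for infinitely many $i$. A {\sl $(G,\gamma)$-cluster} is a $(G,\gamma)$-array whose first point $i$ and last point $j$ satisfy $j\le L_G(i)$. This completes the induction. The essential point is that $L_G$ does not depend on $\gamma$.

An $(F,\gamma)$-cluster has the following properties.

\smallskip
(P1) Its labels are precisely the non-empty subsets of $F$.

(P2) If $i$ has label $G$ and $\emptyset\ne G'\subsetneq G$, then some $j$ with $i<j\le L_G(i)$ has label $G'$, and no point of $(i,j]$ has label $G$.

(P3) If $i<j$ have labels $\{\alpha\}$ and $\{\beta\}$, where $\alpha\ne\beta$, then $j>\gamma_{\alpha\beta}(i)$.
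\smallskip

\noindent Property (P1) is immediate, and (P2) holds because $i$ is the first point of a $(G,\gamma)$-cluster. For (P3), consider the smallest subcluster containing both $i$ and $j$. The label of its first point contains $\alpha$ and $\beta$, and $i$ and $j$ lie in different constituents of it. So the spacing requirement and the monotonicity of $\gamma_{\alpha\beta}$ give the result.

\medskip\noindent{\sl Step 3: the prime ideal.}
Write $G|i$ for the set of initial segments of length $i$ of the members of $G$. A cluster $C$ determines a point $t_C\in X$: set $t_C(i)=G|i$ if $i\in C$ has label $G$, and $t_C(i)=\emptyset$ if $i\notin C$.

Let $\mathcal C(F,\gamma,n)$ be the set of all $(F',\gamma')$-clusters, with $F'\supseteq F$ and $\gamma'\ge\gamma$, whose first point $i$ is at least $n$ and is so large that the members of $F'$ have distinct initial segments of length $i$. For such a cluster $C$, and for $G\subseteq F$, we have $t_C(j)=G|j$ if and only if $j$ is a point of $C$ with label $G$.

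The sets $\mathcal C(F,\gamma,n)$ are non-empty and downward directed, so they all belong to some ultrafilter $\mathcal U$. The map $y\mapsto\lim_{\mathcal U}\|y(t_C)\|$ is a C$^*$-seminorm on $M$. Let $J_0$ be its kernel. Since $t_C\to x_0$ along $\mathcal U$, we have $H_{x_0}\subseteq J_0$.

For $t\in X$, let $p_G(t)$ be the projection onto the closed span of $\{e_i:t(i)=G|i\}$. Then $p_G\in M$ and $p_G(x_0)=0$. By (P1), $p_G\notin J_0$. We claim that
\begin{equation}\label{directed}
p_G\in\Id(p_{G'})+J_0\qquad(\emptyset\ne G'\subsetneq G).
\end{equation}
Define $w(t)e_i=e_j$ if $t(i)=G|i$, $t(j)=G'|j$, $i<j\le L_G(i)$, and no $k$ with $i<k<j$ has $t(k)\in\{G|k,G'|k\}$. If there is no such $j$, set $w(t)e_i=0$. In this relation each of $i$ and $j$ determines the other, so $w(t)$ is a partial isometry. For fixed $i$ and $j$, the vectors $w(t)e_i$ and $w(t)^*e_j$ depend on only finitely many coordinates of $t$. Hence $w\in M$. By (P2), $w^*p_{G'}w$ and $p_G$ agree at $t_C$ for every $C\in\mathcal C(G,\gamma,1)$ and every $\gamma$. This proves \eqref{directed}.

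A projection outside an ideal has distance $1$ from it. So, by Zorn's lemma, there is an ideal $J\supseteq J_0$ which is maximal subject to containing none of the $p_G$. If $I_1$ and $I_2$ are ideals properly containing $J$, then they contain projections $p_{G_1}$ and $p_{G_2}$ respectively. By \eqref{directed}, both contain $p_{G_1\cup G_2}$, and so $I_1\cap I_2\ne J$. Thus $J$ is prime. It contains $H_{x_0}$, and it does not contain $\tilde J_{x_0}$ because $p_G\in\tilde J_{x_0}$.

\medskip\noindent{\sl Step 4: the ideal $J$ is not primitive.}
Say that $y\in M$ is {\sl $g$-banded} if $\langle y(t)e_i,e_j\rangle=0$ for all $t$ whenever $j>g(i)$ or $i>g(j)$. We first check that every $u\in M$ is within $1/4$ of a banded element.

Let $P_n\in C(X)\otimes\K$ be the constant projection onto the first $n$ coordinates. Choose $0=n_0<n_1<\cdots$ so that $(1-P_{n_{k+1}})uP_{n_k}$ and $P_{n_k}u(1-P_{n_{k+1}})$ have norm at most $2^{-k-3}$ for $k\ge1$. Set $E_k=P_{n_k}-P_{n_{k-1}}$ and
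$$u'=u-\sum_{k\ge1}(1-P_{n_{k+1}})uE_k-\sum_{k\ge1}E_ku(1-P_{n_{k+1}}).$$
Then $\|u-u'\|\le1/4$, and $E_ju'E_k=0$ for $|j-k|\ge2$. Hence $u'$ is $g$-banded for some $g\in\bigcup_\xi\cG_\xi$.

Now suppose that $J$ is the kernel of an irreducible representation $\pi$, and fix a unit vector $\zeta$ in its Hilbert space. Write $p_\alpha=p_{\{\alpha\}}$. Since $\pi(p_\alpha)\ne0$, Kadison's transitivity theorem gives a unitary $u_\alpha\in M$ such that $\pi(u_\alpha)\zeta$ is in the range of $\pi(p_\alpha)$. The operator $\pi(p_\beta u_\beta u_\alpha^*p_\alpha)$ sends $\pi(u_\alpha)\zeta$ to $\pi(u_\beta)\zeta$. Consequently
\begin{equation}\label{one}
\|p_\beta u_\beta u_\alpha^*p_\alpha+J_0\|=1\qquad(\alpha,\beta\in\Lambda).
\end{equation}

For each $\alpha$, choose $\xi(\alpha)<\kappa$, $g_\alpha\in\cG_{\xi(\alpha)}$ and a $g_\alpha$-banded element $u'_\alpha$ with $\|u_\alpha-u'_\alpha\|\le1/4$. There is a subset $\Lambda_0\subseteq\Lambda$ of cardinality $\kappa^+$ on which $\xi(\alpha)$ has a constant value $\xi$. Choose $\beta\in\Lambda_0$ with $\kappa$ predecessors in $\Lambda_0$. Since $\rho(\cdot,\beta)$ is injective on them, one of these predecessors $\alpha$ has $\rho(\alpha,\beta)\ge\xi$.

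Set $g=g_\alpha\circ g_\beta$. Both $u'_\alpha$ and $u'_\beta$ are $g$-banded, so $u'_\beta u_\alpha'^*$ is $(g\circ g)$-banded. As $g\circ g\in\cG_\xi\subseteq\cG_{\rho(\alpha,\beta)}$, there is a spacing $\gamma$ with $\gamma_{\alpha\beta}=g\circ g$. By (P3), the element $p_\beta u'_\beta u_\alpha'^*p_\alpha$ vanishes at $t_C$ for every $C\in\mathcal C(\{\alpha,\beta\},\gamma,1)$, and hence belongs to $J_0$. Then \eqref{one} gives
$$1\le\|u_\beta u_\alpha^*-u'_\beta u_\alpha'^*\|\le\frac14+\frac54\cdot\frac14<1,$$
a contradiction.
\end{proof}

The second paragraph of the proof of Corollary~\ref{CH} does not use the Continuum Hypothesis. It shows that the ideal in Theorem~\ref{counter} contains $C_0(Y)\otimes\K$, so the example is a quotient of the corona algebra. Combining the two results, we obtain the following.

\begin{cor}
If ZFC is consistent, then each of the following statements is independent of ZFC.

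{\rm (i)} For every separable C$^*$-algebra $A$, every prime ideal of $M(A)$ is primitive.

{\rm (ii)} Every prime ideal of $M(C[0,1]\otimes\K)$ is primitive.
\end{cor}

These results leave one case undecided. We do not know whether (i) or (ii) can hold when $\mathfrak d=\mathfrak c$ is a regular cardinal greater than $\aleph_1$, as it is under Martin's axiom with $\mathfrak c>\aleph_1$.

\end{document}
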